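\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Relative difference families from a parabola}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} Many $2$-designs are obtained by lifting a Paley difference multiset to a relative difference family. Costa, Feng and Wang proved that $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DFs with $k\in\{p,p+1\}$ exist for admissible $q$ above explicit bounds. We give a short proof of their result, with the same hypotheses and the same bounds. For $k=p$ the base block is $\{(x^2,\phi(x)):x\in\F_p\}$, where $\phi:\F_p\to\F_q$ copies the cyclotomic classes of differences. This explicit rule, corrected by one transposition for each first coordinate in the case of the strongest bound, replaces the classification of differences in the original proof. The only external result used is Weil's estimate.

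\section{Introduction}

The letters $p$ and $q$ always stand for odd prime powers. Lists, in which multiplicities count, are written between square brackets. For a subset $B$ of an additive group we put $\Delta B=[x-y:x,y\in B,\ x\neq y]$.

A {\em $2$-$(v,k,\lambda)$ design} is a list of $k$-subsets of a $v$-set that covers each pair of points exactly $\lambda$ times. Let $N$ be a subgroup of a finite abelian group $G$. Following Buratti \cite{b98}, a list of $k$-subsets $B$ of $G$, called {\em base blocks}, is a {\em $(G,N,k,\lambda)$ relative difference family} (DF) if the lists $\Delta B$ together miss $N$ and cover every other element of $G$ exactly $\lambda$ times. Take all translates of the base blocks and $\lambda$ copies of each coset of $N$, adjoining a common new point to the cosets if $k=|N|+1$. This gives the following standard fact.

\begin{proposition}\label{prop:design}
A $(G,N,k,\lambda)$-DF yields a $2$-$(|G|,k,\lambda)$ design if $k=|N|$, and a $2$-$(|G|+1,k,\lambda)$ design if $k=|N|+1$.
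\end{proposition}

A {\em $(G,k,\mu)$ strong difference family} \cite{b99} is a family of lists of size $k$ whose differences cover all of $G$, zero included, exactly $\mu$ times. The single list $[x^2:x\in\F_p]$ is an example, known as the Paley difference multiset of the first type. For positive integers $d$ and $m$, set
$$Q(d,m)=\frac14\Big(U+\sqrt{U^2+4md^{m-1}}\Big)^2,\qquad U=\sum_{l=1}^m\binom{m}{l}(d-1)^l(l-1).$$
Buratti and Pasotti \cite{bp} (for $\lambda=1$) and Momihara \cite{m} showed that a $(G,k,\lambda d)$ strong difference family lifts to a $(G\times\F_q,G\times\{0\},k,\lambda)$-DF when $q>Q(d,k-1)$ and $q$ satisfies a suitable congruence. For the Paley multiset the resulting bound is $Q((p-1)/\lambda,p-1)$.

Costa, Feng and Wang \cite{cfw} lowered this bound by using base blocks with a symmetry of order $4$ or $2$. Their main asymptotic theorem, \cite[Theorem 3.10]{cfw}, has the bound $Q((p-1)/4\lambda,p-4)$ for $p\equiv1\pmod4$. Its companions, \cite[Theorems 3.15 and 3.18]{cfw}, treat all odd $p$ and block size $p+1$. We reprove all three in full, as Theorems \ref{thm:4}, \ref{thm:2} and \ref{thm:p+1} respectively. The seven individual designs of \cite{cfw} and its computer searches for $p=13,17$ are not treated here.

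The proof of the main theorem in \cite{cfw} sorts the differences of the base block into four types. It then locates the types according to $p$ modulo $8$ and the characteristic, separates $\lambda=1$ from $\lambda>1$, and resolves the remaining conflicts along the cycles of a permutation. Chang, Costa, Feng and Wang \cite{ccfw} later extended the method, for $\lambda=1$, to other strong difference families. They too list the forms of the differences, and they resolve the conflicts by embedding directed cycles in a digraph.

We index the points of the block by $x\in\F_p$, with first coordinate $x^2$. The pairs $(x,y)$ with a given value of $x^2-y^2$ are then parametrized by $x-y\in\F_p^*$. So if the cyclotomic class of the second coordinate of a difference is a relabelling of the class of $x-y$ in $\F_p$, the classes are automatically equidistributed. One formula prescribes them all, for every $\lambda$, and neither a classification of differences nor a cycle decomposition is needed.

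Several ingredients are borrowed. The symmetric base blocks, and the conflict expressed by (\ref{eq:sep}) below, are those of \cite{cfw}. The parametrization is the classical fact that $x^2$ is a planar function \cite{do}. Prescribing classes first and realizing them point by point is the usual way to apply Weil's estimate, both for difference families \cite{bp,cfw2,bn} and for subgraphs of Paley graphs \cite{bt}. What appears to be new is to read the prescription off the cyclotomy of $\F_p$.

\section{Two basic lemmas}

Let $d$ divide $q-1$ and fix a primitive element $\omega$ of $\F_q$. The {\em index} of $z=\omega^j$ is $\ind z=j\bmod d\in\Z_d$. The elements of index $0$ form the group $C_0^{d,q}$ of nonzero $d$th powers. A list in $\F_q^*$ is a {\em $\mu$-transversal} if each index occurs in it exactly $\mu$ times.

The following consequence of Weil's estimate is well known. We recall its proof for completeness.

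\begin{theorem}\label{thm:weil}{\rm \cite{bp,cj}}
Let $q>Q(d,m)$, let $A$ be a nonempty set of at most $m$ elements of $\F_q$, and let $\beta:A\to\Z_d$. Then some $z\in\F_q\setminus A$ satisfies $\ind(z-b)=\beta(b)$ for all $b\in A$.
\end{theorem}

\Proof As $Q(d,m)$ increases with $m$, assume $|A|=m$. Let $\chi$ be a multiplicative character of order $d$, with $\chi(0)=0$, and put
$$W=\sum_{z\in\F_q}\prod_{b\in A}\Big(1+\sum_{j=1}^{d-1}\chi(\omega)^{-j\beta(b)}\chi\big((z-b)^j\big)\Big).$$
If no suitable $z$ exists, only the $z\in A$ contribute, so $W\leq md^{m-1}$. Weil's estimate \cite[Theorem 5.41]{ln} states that $|\sum_z\chi(f(z))|\leq(l-1)\sqrt q$ if $d>1$ and $f$ is a monic polynomial with $l$ distinct roots that is not a $d$th power. Expanding the product therefore gives $W\geq q-U\sqrt q$, which exceeds $md^{m-1}$ because $q>Q(d,m)$. \qed

From now on $e\in\{2,4\}$, $de$ divides $q-1$, and $\xi\in\F_q^*$ has order $e$. The group $M=\langle\xi\rangle$ contains $-1$ and lies in $C_0^{d,q}$, so multiplication by $M$ preserves indices. For $B\subseteq\F_p\times\F_q$ and $h\in\F_p$, put $L_h=[z:(h,z)\in\Delta B]$. Our first lemma is a case of Buratti's fundamental construction \cite[Theorem 3.1]{b99}.

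\begin{lemma}\label{lem:DF}
Let $B$ be a $k$-subset of $\F_p\times\F_q$, invariant under $(h,z)\mapsto(h,-z)$ if $e=2$, and under $(h,z)\mapsto(-h,\xi z)$ if $e=4$. If every $L_h$ is an $e\lambda$-transversal, then there is an $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DF.
\end{lemma}

\Proof The list $\Delta B$ inherits the symmetry of $B$ and is also invariant under negation. Hence each $L_h$ is invariant under $-1$ if $e=2$ and under $-\xi$ if $e=4$, that is, under $M$. Let $S$ be a set of coset representatives for $M$ in $C_0^{d,q}$. The list of products $L_h\cdot C_0^{d,q}$ covers $\F_q^*$ exactly $e\lambda$ times and consists of $e$ copies of $L_h\cdot S$. So $L_h\cdot S$ covers $\F_q^*$ exactly $\lambda$ times, and the sets $\{(h,sz):(h,z)\in B\}$, $s\in S$, form the DF. \qed

\begin{lemma}\label{lem:lift}
Let $M$ act on a finite set $X$, fixing one point $o$ and acting freely on the others. For $x,y$ in different orbits let $c(x,y)\in\Z_d$ be given, with $c(x,y)=c(y,x)=c(\xi x,\xi y)$. If $q>Q(d,|X|-e)$, then there is an injection $\phi:X\to\F_q$ with $\phi(o)=0$ and $\phi(\xi x)=\xi\phi(x)$, such that
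\begin{equation}\label{eq:copy}
\ind\big(\phi(x)-\phi(y)\big)=c(x,y)
\end{equation}
whenever $x$ and $y$ lie in different orbits.
\end{lemma}

\Proof Start with $\phi(o)=0$ and add one orbit at a time. Suppose $\phi$ is defined on a union $Y$ of orbits, and let $x\notin Y$. Since $|Y|\leq|X|-e$, Theorem \ref{thm:weil} gives $z\notin\phi(Y)$ with $\ind(z-\phi(y))=c(x,y)$ for all $y\in Y$. Put $\phi(ux)=uz$ for $u\in M$. This keeps $\phi$ injective, because $\phi(Y)$ is $M$-invariant and contains $0$. For $y\in Y$ we have
$$\ind(uz-\phi(y))=\ind(z-\phi(u^{-1}y))=c(x,u^{-1}y)=c(ux,y).$$
The reversed pairs follow from $\ind(-1)=0$. \qed

\section{DFs from the parabola}

For an injection $\phi:\F_p\to\F_q$, consider the $p$-set
$$B_\phi=\{(x^2,\phi(x)):x\in\F_p\}.$$
Given $h\in\F_p$ and $t\in\F_p^*$, the equations $x^2-y^2=h$ and $x-y=t$ have exactly one solution, since they amount to $x+y=h/t$ and $x-y=t$. Thus, for $B_\phi$,
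\begin{equation}\label{eq:key}
\mbox{$L_h$ has exactly one entry $\phi(x)-\phi(y)$ for each $t=x-y\in\F_p^*$.}
\end{equation}
For $h=0$ we have $y=-x$, so $L_0=[2\phi(x):x\in\F_p^*]$ whenever $\phi(-x)=-\phi(x)$.

\subsection{Block size $p$ with $e=2$}

We begin with the case in which the cyclotomy of $\F_p$ can be copied unchanged.

\begin{theorem}\label{thm:2}
Write $(p-1)/2=\lambda d$ with positive integers $\lambda$ and $d$. If $\lambda(q-1)\equiv0\pmod{p-1}$ and $q>Q(d,p-2)$, then there is an $(\F_p\times\F_q,\F_p\times\{0\},p,\lambda)$-DF.
\end{theorem}

\Proof The congruence says that $2d$ divides $q-1$. Let $\log:\F_p^*\to\Z_d$ be a discrete logarithm reduced modulo $d$. It takes each value $2\lambda$ times, and $\log(-1)=0$. Apply Lemma \ref{lem:lift} to $X=\F_p$, with $-1$ acting by negation and $c(x,y)=\log(x-y)$. By (\ref{eq:key}), the indices in $L_h$ for $h\neq0$ are the values $\log t$, $t\in\F_p^*$. Those in $L_0$ are the values $\ind2+c(x,0)=\ind 2+\log x$, $x\in\F_p^*$. So Lemma \ref{lem:DF} applies to $B_\phi$. \qed

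\subsection{Block size $p$ with $e=4$}

With a symmetry of order $4$, the index of $\phi(x)-\xi\phi(x)$ is determined by that of $\phi(x)$. We correct for this by one transposition in each $L_h$. The next lemma will ensure that the correction does not disturb the index of any $\phi(w)-\phi(0)$. Its third permutation also appears in \cite{cfw}.

\begin{lemma}\label{lem:perm}
Let $r,a\in\Z_n$ be not both zero, with $r=0$ if $n=2$. Then some permutation $\pi$ of $\Z_n$ satisfies $\pi(j+r)-\pi(j)\neq a$ for all $j$.
\end{lemma}

\Proof If $r\neq a$, take $\pi(j)=j$. If $r\neq-a$, take $\pi(j)=-j$. Otherwise $r=a=n/2$ and $n\geq4$. Put $\pi(j)=2j$ and $\pi(j+n/2)=2j+1$ for $0\leq j<n/2$. All the differences are then $\pm1\neq a$. \qed

\begin{theorem}\label{thm:4}
Let $p\equiv1\pmod4$, and write $(p-1)/4=\lambda d$ with positive integers $\lambda$ and $d$. Let $\lambda(q-1)\equiv0\pmod{p-1}$ and $q>Q(d,p-4)$, and let $\xi\in\F_q^*$ have order $4$. There is an $(\F_p\times\F_q,\F_p\times\{0\},p,\lambda)$-DF in each of the following cases:
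\begin{itemize}
\item[$(1)$] $p\equiv1,5\pmod{12}$;
\item[$(2)$] $p$ is a power of $9$, and $\lambda>1$ or $1-\xi\notin C_0^{d,q}$.
\end{itemize}
\end{theorem}

\Proof The congruence says that $4d$ divides $q-1$. Put $n=\lambda d$, fix $i\in\F_p$ with $i^2=-1$, and let $\xi$ act on $\F_p$ as multiplication by $i$. Let $\log:\F_p^*\to\Z_n$ be a discrete logarithm reduced modulo $n$. Its kernel is $\langle i\rangle$, so $\log x=\log y$ exactly when $x^2=\pm y^2$. Choose $a\in\Z_n$ congruent to $\ind(1-\xi)$ modulo $d$. In case (2) the hypothesis lets us choose $a\neq0$, and we do so.

First we pick a permutation $\pi$ of $\Z_n$ such that $\gamma=\pi\circ\log$ satisfies
\begin{equation}\label{eq:sep}
\gamma(w)\neq\gamma(x)+a\quad\mbox{whenever } w^2=\pm2x^2\neq0.
\end{equation}
If $2$ is not a square in $\F_p$, there is nothing to satisfy. If $2=\rho^2$, the equation in (\ref{eq:sep}) means $\log w=\log x+r$ with $r=\log\rho$. Here $r=0$ exactly when $2=\pm1$, that is, in case (2), and $n=2$ only when $p=9$. So Lemma \ref{lem:perm} provides $\pi$.

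For $h\in\F_p^*$ define a permutation $\tau_h=\tau_{-h}$ of $\Z_n$ as follows. If $h=\pm2x^2$, which determines $x$ up to a power of $i$, let $\tau_h$ exchange $\gamma((1-i)x)$ and $\gamma(x)+a$ and fix everything else. For all other $h$, let $\tau_h$ be the identity. Then
\begin{equation}\label{eq:fix}
\tau_{w^2}(\gamma(w))=\gamma(w)\quad\mbox{for all }w\in\F_p^*.
\end{equation}
Indeed, if $w^2=\pm2x^2$, then $\gamma(w)$ differs from $\gamma(x)+a$ by (\ref{eq:sep}), and from $\gamma((1-i)x)$ because $((1-i)x)^2=-2ix^2\neq\pm w^2$.

Now, for $x^2\neq y^2$, put
$$c(x,y)=\tau_{x^2-y^2}\big(\gamma(x-y)\big)\bmod d.$$
Since $\gamma(it)=\gamma(t)$ and $\tau_{-h}=\tau_h$, we have $c(x,y)=c(y,x)=c(ix,iy)$. Let $\phi:\F_p\to\F_q$ be given by Lemma \ref{lem:lift}. By (\ref{eq:fix}), $\ind\phi(x)=c(x,0)=\gamma(x)\bmod d$ for $x\neq0$.

Equation (\ref{eq:copy}) holds for all pairs with $x^2\neq y^2$. The only such pairs not covered by Lemma \ref{lem:lift} are $(x,ix)$ and its reverse, with $x\neq0$. For these, by the definition of $\tau_{2x^2}$ and working modulo $d$,
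$$\ind\big(\phi(x)-\phi(ix)\big)=\ind\big((1-\xi)\phi(x)\big)=a+\gamma(x)=c(x,ix).$$

By (\ref{eq:key}), the indices in $L_h$ for $h\neq0$ are therefore the values $\tau_h(\gamma(t))$, $t\in\F_p^*$, reduced modulo $d$. Those in $L_0$ are the values $\ind2+\gamma(x)$, $x\in\F_p^*$. As $\gamma$ takes each value in $\Z_n$ four times, every $L_h$ is a $4\lambda$-transversal. Finally, $(h,z)\mapsto(-h,\xi z)$ sends $(x^2,\phi(x))$ to $((ix)^2,\phi(ix))$, so Lemma \ref{lem:DF} applies to $B_\phi$. \qed

\begin{example}{\rm
Let $p=13$, $\lambda=1$ and $i=5$. As $2$ is a nonsquare, we may take $\gamma=\log_2$ modulo $3$. It equals $0$, $1$, $2$ on $\{\pm1,\pm5\}$, $\{\pm2,\pm3\}$, $\{\pm4,\pm6\}$ respectively. The permutations $\tau_2$, $\tau_5$, $\tau_6$ exchange $2$ with $a$, $0$ with $a+1$, and $1$ with $a+2$ respectively, while $\tau_1$, $\tau_3$, $\tau_4$ are trivial. This takes the place of the table of cyclotomic conditions in \cite[Theorem 3.6]{cfw}.}
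\end{example}

\subsection{Block size $p+1$}

Here no conflict arises, and the argument is that of \cite{cfw} with the indices written out.

\begin{theorem}\label{thm:p+1}
Let $p\equiv3\pmod4$, and write $(p+1)/2=\lambda d$ with positive integers $\lambda$ and $d$. If $\lambda(q-1)\equiv0\pmod{p+1}$ and $q>Q(d,p)$, then there is an $(\F_p\times\F_q,\F_p\times\{0\},p+1,\lambda)$-DF.
\end{theorem}

\Proof Again $2d$ divides $q-1$. Put $n=\lambda d$, and list the squares of $\F_p$, zero included, as $f_0,\ldots,f_{n-1}$. For $h\neq0$ exactly one of $\pm h$ is a square, so exactly two of the $p-1$ solutions of $x^2-y^2=h$ have $xy=0$. Hence $h$ has $1+(p-3)/4=n/2$ representations $h=f_j-f_l$. Choose one $h$ from each pair $\pm h$, and number its representations from $0$ to $n/2-1$. Every $2$-subset $\{j,l\}$ thereby receives exactly one number $\nu(j,l)$.

Let $X$ consist of a point $o$ and the pairs $(j,u)$ with $0\leq j<n$ and $u=\pm1$, and let $-1$ act on $u$. Define a symmetric function $c$ modulo $d$ by
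$$c\big((j,u),o\big)=j,\qquad
c\big((j,u),(l,v)\big)=\begin{cases}2\nu(j,l)&\mbox{if }u=v,\\ 2\nu(j,l)+1&\mbox{if }u\neq v,\end{cases}\quad(j\neq l).$$
Since $|X|-2=p$, Lemma \ref{lem:lift} provides $\phi$. Let $B$ consist of the $p+1$ points $(f_j,\phi(j,u))$. For $h\neq0$ the indices in $L_h$ are $0,1,\ldots,n-1$, each taken twice and reduced modulo $d$. The same holds for $L_0=[2\phi(j,u)]$ after a shift by $\ind2$. So Lemma \ref{lem:DF} applies with $e=2$. \qed

\subsection{The resulting $2$-designs}

Proposition \ref{prop:design} now recovers \cite[Theorems 3.19--3.21]{cfw}.

\begin{corollary}
There is a $2$-$(pq,p,\lambda)$ design under the hypotheses of Theorem $\ref{thm:2}$ or Theorem $\ref{thm:4}$, and a $2$-$(pq+1,p+1,\lambda)$ design under those of Theorem $\ref{thm:p+1}$.
\end{corollary}

In particular, since $Q(1,m)=m$, Theorem \ref{thm:4} with $d=1$ gives a $2$-$(pq,p,(p-1)/4)$ design whenever $p\equiv q\equiv1\pmod4$ and $q\geq p$.

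\section{Concluding remarks}

The restriction in Theorem \ref{thm:4}(2) is forced by the shape of the block. In characteristic $3$ we have $x^2=-2x^2$. So if $\phi(ix)=\xi\phi(x)$, the list $L_{x^2}$ contains the four entries $u\phi(x)$ and the four entries $u(1-\xi)\phi(x)$, where $u\in M$. When $1-\xi\in C_0^{d,q}$ these eight entries have the same index, and $L_{x^2}$ cannot be a $4$-transversal.

The size of $q$ is used only in Lemma \ref{lem:lift}, where the last orbit must meet $|X|-e$ conditions. This accounts for the three values $p-2$, $p-4$ and $p$ in the bounds. Any better threshold in Theorem \ref{thm:weil} would carry over to all three theorems.

\end{document}
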